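\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[comma]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\title{\bf On Monotone Equilibria in Double Auctions:\\ Affiliation and Market Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{FMS} prove that a double auction with correlated private values has a symmetric increasing equilibrium when the market is large, and \citet{Kadan} treats one buyer and one seller with affiliated values. We determine all market sizes at which affiliation guarantees a symmetric monotone equilibrium with trade. For every pricing parameter $k\in[0,1]$, the guarantee holds if and only if there is a single buyer or a single seller. With at least two traders on each side, existence can fail even when all values are conditionally i.i.d.\ with smooth, positive, likelihood ratio ordered densities and are arbitrarily close to independent. The failure persists on an open set of densities.
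\end{abstract}

\section{Introduction}

Consider a market in which $m$ buyers and $n$ sellers submit sealed bids and trade at one market clearing price. This institution, the $k$-double auction, is a standard model of price formation under private information. Its analysis usually concentrates on symmetric equilibria in which a trader's bid rises with his value. In first price auctions, monotone equilibria exist for any number of bidders when values are \textit{affiliated} \citep{MW,RZ}. In a double auction there is an added difficulty: an equilibrium without trade always exists, so a useful theorem must produce one with trade.

We ask whether affiliation of private values guarantees a symmetric monotone equilibrium with trade in a market of given size. The known results address parts of this question. \citet{JS} obtain an equilibrium with trade under general correlation, but it may be mixed and need not be monotone. Monotone equilibria are known to exist under independence \citep{Williams,McAdams06}. With dependence, \citet{FMS} prove existence for conditionally independent private values in sufficiently large markets. \citet{RP} and \citet{BG} treat interdependent values in large markets with a fine grid of bids. At the other extreme, \citet{Kadan} gives sufficient conditions for increasing equilibria when $m=n=1$.

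We prove the following for every $k\in[0,1]$.
\begin{enumerate}[(i)]
\item If there is a single buyer or a single seller, then every continuous, positive, affiliated density that is symmetric within each side admits a symmetric monotone equilibrium with trade. The other side may have any size.
\item If $m,n\ge2$, then some such density admits none. In our example, the values of all $m+n$ traders are i.i.d.\ given a state that takes three values. The conditional densities are smooth, positive, and ordered by likelihood ratio.
\item The example can be taken arbitrarily close to an i.i.d.\ density in the supremum norm. Nonexistence holds throughout a $C^1$ neighborhood of it, which contains strictly affiliated densities.
\end{enumerate}

It has been noticed before that affiliation is less useful in double auctions than in one-sided auctions. \citet{RP} give an example in which a trader has no nondecreasing best reply to certain nondecreasing strategies. \citet{SWZ}, who study the case $k=1$ by a mixture of theorems and computations, also discuss the limits of affiliation. \citet{McAdams07} shows that monotonicity can fail in uniform price auctions with multi-unit demand. A nonmonotone best reply, however, does not exclude an equilibrium elsewhere. For $0<k<1$, even the bilateral double auction has a continuum of equilibria, many of them discontinuous \citep{LLR}. Result (ii) excludes all symmetric monotone equilibria with trade, with no assumption that strategies are continuous or differentiable. We know of no earlier result of this kind for unit demands and affiliated private values.

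Section~\ref{sec:model} sets up the model. Section~\ref{sec:single} treats markets with a single buyer or seller, and Section~\ref{sec:both} treats all other markets. Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Model, Notation, and Assumptions}\label{sec:model}

Each of $n$ sellers owns one unit of a good, and each of $m$ buyers wants one unit. A buyer privately knows his value $v\in[0,1]$ and a seller her cost $c\in[0,1]$. We call these numbers \textit{types}. Traders are risk neutral, and a trader who does not trade receives zero.

\begin{assumption}\label{as:f}
The joint density $f$ of the types is continuous and positive on $[0,1]^{m+n}$. It is symmetric in the buyers' values and symmetric in the sellers' costs.
\end{assumption}

Assumption~\ref{as:f} is maintained throughout.

\begin{definition}[Affiliation]
A nonnegative function $f$ is \textit{affiliated} if $f(\mathbf t\vee\mathbf t')f(\mathbf t\wedge\mathbf t')\ge f(\mathbf t)f(\mathbf t')$ for all $\mathbf t,\mathbf t'$, where $\vee$ and $\wedge$ act coordinatewise.
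\end{definition}

Indicators of sublattices and products of affiliated functions are affiliated. Integrating out some of the variables preserves affiliation \citep{KR}.

Each trader submits a real number, which we also call an \textit{offer} if the trader is a seller. Let $s_{(1)}\le\dots\le s_{(m+n)}$ be the ordered bids. The $n$ units go to the $n$ highest bidders. Ties are resolved in favor of buyers over sellers, and uniformly at random within a side. All trades take place at the price
\[
(1-k)s_{(m)}+ks_{(m+1)}.
\]
Call a buyer \textit{eligible} if his bid is at least $s_{(m+1)}$, and a seller eligible if her offer is at most $s_{(m)}$. Only eligible traders can trade.

Replacing every type and bid $t$ by $1-t$ exchanges buyers with sellers, $m$ with $n$, and $k$ with $1-k$. This \textit{reflection} preserves the rules and affiliation. Every statement about buyers therefore has a counterpart for sellers.

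A strategy is \textit{cautious} if it never bids above value or offers below cost. Truncating a strategy to a cautious one never lowers a trader's payoff. Truthful bidding is a dominant strategy for buyers if $k=0$ and for sellers if $k=1$.

\begin{definition}[Monotone equilibrium]
A pair $(B,S)$ of nondecreasing functions from $[0,1]$ to $[0,1]$ is \textit{admissible} if $B(v)\le v$ and $S(c)\ge c$, with $B(v)=v$ when $k=0$ and $S(c)=c$ when $k=1$. It is a \textit{monotone equilibrium} if, when all buyers use $B$ and all sellers use $S$, almost every type bids optimally. It is \textit{nontrivial} if trade has positive probability.
\end{definition}

\begin{lemma}\label{lem:trivial}
In a trivial monotone equilibrium, $B=0$ and $S=1$ almost everywhere.
\end{lemma}
\begin{proof}
Suppose that $B>s>0$ on a set of positive measure. A seller with cost below $s$ who offers $s$ sells whenever some buyer bids above $s$ and all other sellers have costs above $s$. She thus earns a positive payoff, whereas her equilibrium payoff is zero. The claim about $S$ follows by reflection.
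\end{proof}

A pair of strategies is an \textit{$\epsilon$-equilibrium} if no cautious deviation raises a trader's ex ante payoff by more than $\epsilon$. The next lemma handles ties in the limits that we take. Its proof, in Appendix~\ref{app:closure}, adapts the arguments of \citet{Reny} and \citet{JS}.

\begin{lemma}\label{lem:closure}
Let $(B_r,S_r)$ be uniformly bounded $\epsilon_r$-equilibria with $\epsilon_r\to0$. If they converge almost everywhere to an admissible pair, then that pair is a monotone equilibrium. In every monotone equilibrium, the numbers of eligible buyers and eligible sellers are almost surely equal.
\end{lemma}

For nondecreasing strategies, define the \textit{cutoffs}
\[
x(b)=|\{v:B(v)\le b\}|,\qquad y(b)=|\{c:S(c)\le b\}|,
\]
where $|\cdot|$ is Lebesgue measure. Given $(x,y)$, call a buyer \textit{low} if his value is at most $x$, and a seller low if her cost is at most $y$.

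For a buyer with value $v$, let $W(v,x,y)$ be the integral of $f$ over those types of the other traders for which at least $m$ of them are low. Let $\pi(v,x,y)$ be the corresponding integral with exactly $m$ low. For a seller with cost $c$, define $\widetilde W(c,x,y)$ and $\widetilde\pi(c,x,y)$ using at most $m-1$ and exactly $m-1$ low traders. These functions are continuously differentiable in $(x,y)$. We abbreviate $W(v,x(b),y(b))$ to $W(v,b)$, and similarly for the others.

Let $U(v,b)$ and $V(c,b)$ be the interim payoffs from the bid $b$, multiplied by the marginal density of the trader's type. Let $Z_1\le Z_2$ be the $m$th and $(m+1)$st lowest bids of a buyer's opponents, with $Z_2=\infty$ if $n=1$. If $b>Z_1$, his surplus is $(v-b)+(1-k)(b-Z_1)+k(b-Z_2)^+$. Hence, if $b$ is not an atom of the opponents' bids,
\begin{equation}\label{eq:U}
U(v,b)=(v-b)W(v,b)+\int_{-\infty}^b\big[W(v,z)-k\pi(v,z)\big]\,dz .
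\end{equation}
Reflection gives a similar formula for $V$. On any interval on which the cutoffs are continuous,
\begin{equation}\label{eq:dU}
dU=(v-b)\,dW-k\pi\,db,\qquad dV=(b-c)\,d\widetilde W+(1-k)\widetilde\pi\,db .
\end{equation}

\section{A Single Buyer or a Single Seller}\label{sec:single}

When one side of the market has a single trader, affiliation suffices. The proof is in Appendix~\ref{app:exist}.

\begin{proposition}\label{prop:exist}
If $\min\{m,n\}=1$ and $f$ is affiliated, then a nontrivial monotone equilibrium exists for every $k\in[0,1]$.
\end{proposition}

For $m=n=1$ this is known: trade at a fixed price is an equilibrium if $0<k<1$, and \citet{Kadan} covers $k\in\{0,1\}$. The fixed price equilibrium disappears once there is a second buyer, because rationed buyers overbid.

The reason for Proposition~\ref{prop:exist} can be seen in \eqref{eq:dU}. A buyer weighs the extra trades $dW$ from a higher bid against the weight $\pi$ of the event that his bid affects the price. If $n=1$, this event occurs in only one way, namely when all his opponents are low. Likewise, the seller affects the price only when exactly one buyer is not low. Up to the labels of the buyers, each event is a sublattice of the type space. Affiliation therefore survives conditioning on it, and a lower type's preference for a higher bid passes to higher types.

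\section{Competition on Both Sides}\label{sec:both}

Now let $m,n\ge2$. The $m$ low opponents of a buyer who affects the price may include one seller or several. His own value tells him something about this composition, and the following example exploits that information.

\begin{example}\label{ex}
If $0<k<1$, put $\lambda=\min\{k/m,(1-k)/n\}$ and $\delta=\lambda^2/100$. If $k\in\{0,1\}$, put $\delta=3^{-(m+n+1)}$. Let $\varphi$ be a smooth positive density on $[0,1]$ with $\varphi(t)=\varphi(1-t)$ and $\varphi\le\delta$ on $[\delta,1-\delta]$. Its distribution function $F$ satisfies
\begin{equation}\label{eq:F}
|F(t)-\tfrac12|\le\delta/2\qquad\text{for }t\in[\delta,1-\delta].
\end{equation}
Write $f_\infty(\mathbf t)=\prod_i\varphi(t_i)$.

Fix a smooth nondecreasing function $h$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has $h'\ge1$ on $[1/3,2/3]$. For an integer $r\ge4$, let $\tau_i=(i+1/4)/r$ and
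\[
g_r(t)=a_r\Big[1+r^{-1}h(rt-r+1)+r^{-4}\sum_{i=0}^{r-2}h\big(r^8(t-\tau_i)\big)\Big],
\]
where $a_r$ is chosen so that $\int_0^1g_r\varphi=1$. Thus $g_r$ has many tiny but steep steps and one larger step near the top.

A state takes the values $L,M,H$ with probabilities proportional to $1/r,\,1,\,1/r$. Given the state, all $m+n$ types are i.i.d.\ with density $g_r(1-t)\varphi(t)$, $\varphi(t)$, or $g_r(t)\varphi(t)$, respectively. Let $f_r$ be the joint density of the types.
\end{example}

Since $g_r$ is nondecreasing, the three conditional densities are ordered by likelihood ratio. Hence $f_r$ is affiliated. It is also smooth, positive, exchangeable, and invariant under reflection, and $f_r\to f_\infty$ uniformly.

\begin{proposition}\label{prop:non}
Let $m,n\ge2$ and $k\in[0,1]$. For all sufficiently large $r$, there is no nontrivial monotone equilibrium under $f_r$. The same is true under every continuously differentiable density $f$ that satisfies Assumption~\ref{as:f} and $\|f-f_r\|_{C^1}\le r^{-5}$.
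\end{proposition}

The proof is in Appendix~\ref{app:non}. Multiplying $f_r$ by $\exp(\epsilon\sum_{i<j}t_it_j)$ for small $\epsilon>0$ and normalizing gives a strictly affiliated density in this neighborhood. The two propositions together answer our question.

\begin{corollary}
Fix $m$, $n$, and $k$. Every affiliated density satisfying Assumption~\ref{as:f} admits a nontrivial monotone equilibrium if and only if $\min\{m,n\}=1$.
\end{corollary}

We close the section with the intuition for Proposition~\ref{prop:non}. Let $X=F(x)$ and $Y=F(y)$ be the distribution functions of bids and offers in state $M$. A buyer whose value crosses a step of $g_r$ shifts weight to state $H$. That state multiplies $X$ and $Y$ by nearly the same factor. Because $X>Y$, it lowers the odds that a buyer is low by more than it lowers the odds that a seller is low. The buyer therefore expects more sellers among his $m$ low opponents.

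A low seller is exactly at the margin at rate $Y'/Y$, and a low buyer at rate $X'/X$. If the first rate is the smaller, the buyer's gain from raising his bid falls as his value crosses the step. Monotonicity thus requires $Y'/Y\ge X'/X$, and the sellers impose the reflected requirement. When types are concentrated near $0$ and $1$, no equilibrium can meet these requirements.

\section{Conclusions}\label{sec:conc}

Affiliation guarantees a symmetric monotone equilibrium with trade in the $k$-double auction exactly when one side of the market has a single trader. At every other size the guarantee fails, even in the conditionally i.i.d.\ model with monotone likelihood ratios. The example depends on $m$, $n$, and $k$, so it is consistent with the existence theorems for large markets. It shows that the market size needed for existence cannot be bounded independently of the distribution. Our negative result concerns equilibria that are symmetric within each side. We do not determine whether asymmetric monotone equilibria with trade must exist.

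\appendix

\section{Proof of Lemma~\ref{lem:closure}}\label{app:closure}

Let $(B,S)$ be the limit. Under $(B,S)$, let $e_i$ indicate that trader $i$ is eligible, and let $\sigma_i$ be the surplus that $i$ would obtain by trading at the price. Caution gives $\sigma_ie_i\ge0$. Let $d_i^r$ be the probability, given all types, that $i$ trades under $(B_r,S_r)$. The ordered bids converge almost surely. Hence $d_i^r\to0$ on $\{e_i=0\}$, and the ex ante payoff of $i$ is
\[
u_i^r=\E[\sigma_ie_id_i^r]+o(1).
\]

Let $i$ be a buyer and let $B'$ be a cautious strategy. Write $\bar u(B')$ for its payoff against $(B,S)$ if the buyer were allowed to trade whenever eligible. This bounds the true payoff of $B'$ from above, and $\bar u(B)=\E[\sigma_ie_i]$.

For $\zeta>0$, the strategy $B'+\zeta$ earns at least $\bar u(B')-\zeta$ against $(B,S)$. Indeed, it trades whenever $B'$ is eligible, at a price higher by at most $\zeta$, and any other trade loses at most $\zeta$. For all but countably many $\zeta$, it ties with probability zero, so its payoff against $(B_r,S_r)$ converges to its payoff against $(B,S)$. Therefore
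\begin{equation}\label{eq:secure}
\liminf_r u_i^r\ge\bar u(B').
\end{equation}
Taking $B'=B$ gives $\E[\sigma_ie_i(1-d_i^r)]\to0$. The same holds for sellers.

If $s_{(m)}<s_{(m+1)}$, then $d_i^r=e_i$ for large $r$. If $s_{(m)}=s_{(m+1)}$, the price is almost surely one of the countably many atoms of bids, so $\sigma_i\ne0$ almost surely. Thus $d_i^r\to e_i$ in probability.

Equally many buyers and sellers trade under $(B_r,S_r)$. Hence equally many are eligible under $(B,S)$, almost surely, and the tie rule then lets every eligible trader trade. A buyer's payoff under $(B,S)$ is consequently $\bar u(B)=\lim_ru_i^r$. By \eqref{eq:secure} and its reflection, no deviation is profitable. The second claim follows by taking a constant sequence. \qed

\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}

By reflection, assume $n=1$. Put $\ell=1/2$ if $0<k<1$, and $\ell=0$ otherwise. We restrict a buyer to the bid $0$ if $v\le\ell$ and to $[\ell,v]$ if $v>\ell$. We restrict the seller to $[\max\{c,\ell\},1]$. If $k=0$ the buyers are further restricted to truthful bids, and if $k=1$ the seller is. Let $\mathcal K$ be the set of pairs of nondecreasing functions that obey these restrictions. It is a compact convex subset of $L^1\times L^1$.

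Fix a small $\epsilon>0$. For $(B,S)\in\mathcal K$ and types in $[\epsilon,1-\epsilon]$, define
\[
\widehat B(v)=B(v)+\epsilon v,\qquad \widehat S(c)=S(c)-\epsilon(1-c).
\]
Let both functions equal $t-2$ at types $t<\epsilon$ and $t+2$ at types $t>1-\epsilon$. They are strictly increasing. Their cutoffs are therefore continuous, and they lie in $[\epsilon,1-\epsilon]$ for bids in $[0,1]$.

\medskip\noindent\textbf{Step 1: Restricted best replies to $(\widehat B,\widehat S)$ are monotone.}
We use the interval dominance argument of \citet{QS}. There is nothing to prove for a side that is restricted to truthful bids.

Let $k>0$ and $\ell<v<v'$. Let $b'$ be optimal for $v$, and let $b\in[\ell,b')$. Here $W=\pi>0$. This function is affiliated in $(v,z)$, since it integrates $f$ times the indicator that all opponents' types are below cutoffs that are nondecreasing in $z$. Hence $R(z)=W(v',z)/W(v,z)$ is nondecreasing, and $dW(v',z)\ge R(z)\,dW(v,z)$. For $z\le v$, \eqref{eq:dU} gives
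\[
dU(v',z)\ge(v'-v)\,dW(v',z)+R(z)\,dU(v,z).
\]
Integration by parts and the optimality of $b'$ give
\[
\int_b^{b'}R\,dU(v,\cdot)=R(b)\big[U(v,b')-U(v,b)\big]+\int_b^{b'}\big[U(v,b')-U(v,z)\big]\,dR(z)\ge0 .
\]
Moreover, $W(v',b')>W(v',b)$. Otherwise $W(v,\cdot)$ would also be constant on $[b,b']$, and $v$ would strictly prefer $b$. Thus $v'$ strictly prefers $b'$ to $b$.

For the seller, let $k<1$ and put
\[
K(c,u;x)=m\int_{[0,x]^{m-1}}f(u,v_2,\dots,v_m,c)\,dv_2\cdots dv_m .
\]
Then $\widetilde\pi=\int_x^1K(c,u;x)\,du>0$ and $-d\widetilde W=K(c,x;x)\,dx$. Let $c<c'$. The set $\{v_2,\dots,v_m\le x<u\}$ is a sublattice, so $\widetilde\pi$ is affiliated in $(c,x)$. Hence $R(z)=\widetilde\pi(c,z)/\widetilde\pi(c',z)$ is nonincreasing. Affiliation of $K$ in $(c,u)$ gives $K(c,x;x)\ge R\,K(c',x;x)$. For $z\ge c'$ it follows that
\[
-dV(c,z)\ge(c'-c)K(c,x;x)\,dx-R(z)\,dV(c',z).
\]
Let $s$ be optimal for $c'$, and let $s'\in(s,1]$. Then
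\[
-\int_s^{s'}R\,dV(c',\cdot)=R(s')\big[V(c',s)-V(c',s')\big]-\int_s^{s'}\big[V(c',s)-V(c',z)\big]\,dR(z)\ge0 .
\]
Also $x(s')>x(s)$, since otherwise $c'$ would strictly prefer $s'$. Thus $c$ strictly prefers $s$ to $s'$.

On each side, every optimal bid of a higher type is therefore at least every optimal bid of a lower type. In particular, the optimal bid is unique for all but countably many types.

\medskip\noindent\textbf{Step 2: A fixed point.}
By Step 1, the restricted best replies to $(\widehat B,\widehat S)$ define a map from $\mathcal K$ to itself. Convergence in $\mathcal K$ implies uniform convergence of the cutoffs of $(\widehat B,\widehat S)$. By \eqref{eq:U}, it implies uniform convergence of each type's payoff on $[0,1]$. Optimal bids then converge wherever the limiting optimum is unique, so the map is continuous. Schauder's theorem gives a fixed point $(B_\epsilon,S_\epsilon)$.

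\medskip\noindent\textbf{Step 3: The limit.}
We claim that $(\widehat B_\epsilon,\widehat S_\epsilon)$ is an $O(\epsilon)$-equilibrium. The event that some type lies outside $[\epsilon,1-\epsilon]$ has probability $O(\epsilon)$, and the relevant payoffs are bounded, so we may ignore it. Replacing a restricted best reply by its modified version costs at most $\epsilon$. The restrictions themselves also cost at most $\epsilon$:
\begin{itemize}
\item A buyer who bids below $\ell$ trades only at prices of at least $\ell-\epsilon$. If $v\le\ell$, he earns at most $\epsilon$. If $v>\ell$, the bid $\ell$ secures the same trades at prices of at most $\ell$.
\item A seller who offers more than $1$ trades only at prices of at most $1+\epsilon$. The offer $1$ secures the same trades at prices of at least $1$.
\item A seller who raises a cautious offer to $\ell$ loses only trades in which the highest bid is below $\ell$. That bid, and hence the price, is then at most $\epsilon$.
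\end{itemize}
The restriction to a dominant strategy costs nothing. This proves the claim.

By Helly's theorem, $(B_\epsilon,S_\epsilon)$ converges pointwise to some $(B,S)\in\mathcal K$ along a sequence $\epsilon\to0$. The modified pairs have the same limit on $(0,1)$. By Lemma~\ref{lem:closure}, $(B,S)$ is a monotone equilibrium. Either $B\ge1/2$ on $(1/2,1]$ or one side is truthful, so it is nontrivial by Lemma~\ref{lem:trivial}. \qed

\section{Proof of Proposition~\ref{prop:non}}\label{app:non}

Throughout, $m,n\ge2$. Lemmas~\ref{lem:reg} and \ref{lem:iid} give the regularity and the first order conditions of equilibria. Lemmas~\ref{lem:nontriv} and \ref{lem:key} restrict the limits of equilibria in Example~\ref{ex}. We then show that no such limit exists.

For a monotone equilibrium, let $p=\operatorname{ess\,inf}S$ and $q=\operatorname{ess\,sup}B$. The functions $\pi$, $W_x$, and $W_y$ are positive when $0<x,y<1$. At a bid $b\in(p,q)$ where both cutoffs are differentiable, define
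\[
\Lambda(v)=\frac{W_x(v,b)\,x'(b)+W_y(v,b)\,y'(b)}{\pi(v,b)} .
\]

\begin{lemma}\label{lem:reg}
Every nontrivial monotone equilibrium has the following properties, as well as their reflections.
\begin{enumerate}[(i)]
\item We have $p<q$. The cutoffs are continuous on $[p,q]$, with $x(p)=p$, $y(p)=0$, $x(q)=1$, and $y(q)=q$. On $(p,q)$, $0<y(b)\le b\le x(b)<1$.
\item Each $b\in(p,q)$ in the support of $dx$ maximizes $U(x(b),\cdot)$ over $(p,q)$.
\item If $k>0$, then $x(b)>b$ on $(p,q)$ and $x$ is locally Lipschitz there.
\item Let $k>0$ and let $f$ be continuously differentiable. If both cutoffs are differentiable at $b\in(p,q)$ and $x'(b)>0$, then $t=x(b)$ satisfies
\[
(t-b)\Lambda(t)=k,\qquad \Lambda'(t)\ge-k/(t-b)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $B$ has an atom at $b$ and $y(b)>0$. Caution gives $b<1$. With positive probability, all buyers then bid $b$ and exactly one seller offers at most $b$. In this event $m$ buyers and one seller are eligible, contrary to Lemma~\ref{lem:closure}. By reflection, $S$ has no atom at $b$ if $|\{B\ge b\}|>0$.

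Nontriviality gives $|\{B\ge p\}|>0$. Hence $y(p)=0$, and then $p<q$. A buyer with $v>p$ earns a positive payoff from a bid in $(p,v)$ and nothing from a bid of at most $p$. Since $x(b)\ge b$ on $[0,1]$, we get $x(p)=p$. The remaining claims follow from the absence of atoms and reflection.

(ii) There are optimally bidding types that tend to $x(b)$ and whose bids tend to $b$. The function $U$ is continuous on $[0,1]\times(p,q)$.

(iii) If $b$ is outside the support of $dx$, then $x(b)=x(b+\zeta)\ge b+\zeta$ for small $\zeta>0$. If $b$ is in the support and $x(b)=b$, then \eqref{eq:dU} gives
\[
U(b,b)-U(b,b-\zeta)=-k\pi(b,b)\zeta+o(\zeta)<0,
\]
contrary to (ii). So $x(b)-b$ is bounded below by a positive constant on each compact subinterval. For $b$ in such an interval and in the support, (ii) and \eqref{eq:dU} give
\[
0\ge U(x(b),b+\zeta)-U(x(b),b)\ge c_1\big[x(b+\zeta)-x(b)\big]-c_2\zeta
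\]
for small $\zeta$, with positive constants that depend only on the interval. The upper right Dini derivative of the continuous function $x$ is thus locally bounded, which proves the Lipschitz property.

(iv) The equality is the first order condition in (ii). For the inequality, let $b'\downarrow b$ through the support of $dx$, and put $t'=x(b')>t$. Define
\[
D(v)=\frac{U(v,b')-U(v,b)}{(b'-b)\,\pi(v,b)} .
\]
By (ii), $D(t)\le0\le D(t')$, so $D'\ge0$ somewhere in $(t,t')$. By \eqref{eq:dU} and differentiation under the integral, $D'$ converges uniformly to the derivative of $(v-b)\Lambda(v)-k$. Hence $\Lambda(t)+(t-b)\Lambda'(t)\ge0$.
\end{proof}

Next suppose that the types are i.i.d. Let $X$ and $Y$ be the probabilities that a buyer and a seller are low, and put
\[
\theta=\frac{Y(1-X)}{X(1-Y)} .
\]
Let $P(X,Y)$ be the probability that exactly $m$ of a buyer's opponents are low. Given this event, the number $j$ of low sellers has probabilities proportional to
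\[
w_j=j\binom mj\binom nj\theta^j,\qquad 1\le j\le\min\{m,n\}.
\]
Given that exactly $m-1$ of a seller's opponents are low, the number of buyers who are not low has the same distribution. Let $J(\theta)$ and $\sigma^2(\theta)$ be its mean and variance. Then $1<J<\min\{m,n\}$ and $dJ/d\log\theta=\sigma^2>0$.

Summing over the opponent who is at the margin gives
\begin{equation}\label{eq:dW}
\frac{dW}{\pi}=J\frac{dY}Y+(m-J)\frac{dX}X,\qquad
-\frac{d\widetilde W}{\widetilde\pi}=J\frac{dX}{1-X}+(n-J)\frac{dY}{1-Y}.
\end{equation}
The first order conditions at $b$ for the buyer $x(b)$ and the seller $y(b)$ are therefore
\begin{align}
(x-b)\Big[J\frac{Y'}Y+(m-J)\frac{X'}X\Big]&=k,\label{eq:focB}\\
(b-y)\Big[J\frac{X'}{1-X}+(n-J)\frac{Y'}{1-Y}\Big]&=1-k.\label{eq:focS}
\end{align}

\begin{lemma}\label{lem:iid}
If $0<y<b<x<1$, then \eqref{eq:focB} and \eqref{eq:focS} determine $(X',Y')$ uniquely.
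\end{lemma}

\begin{proof}
The determinant is a nonzero multiple of $J^2-\theta(m-J)(n-J)$. The weights satisfy
\[
j(j+1)w_{j+1}=\theta(m-j)(n-j)w_j .
\]
Summing gives $\E[j(j-1)]=\theta\,\E[(m-j)(n-j)]$, and so
\[
J^2-\theta(m-J)(n-J)=J-(1-\theta)\sigma^2\ge J-\sigma^2 .
\]
The same recursion reads $jw_{j+1}=\psi(j)w_j$, where $\psi(j)=\theta(m-j)(n-j)/(j+1)$ is decreasing on the support. Hence $\E\psi(j)=J-1$, and Chebyshev's covariance inequality gives
\[
\E[(j-1)(j-2)]=\E[(j-1)\psi(j)]\le(J-1)^2 .
\]
Thus $\sigma^2\le J-1$, and the determinant is nonzero.
\end{proof}

Suppose now that Proposition~\ref{prop:non} is false. Along a sequence $r\to\infty$, there are densities $\hat f_r$ with $\|\hat f_r-f_r\|_{C^1}\le r^{-5}$ that have nontrivial monotone equilibria $(B_r,S_r)$. We attach the index $r$ to the objects associated with them. Since $\hat f_r\to f_\infty$ uniformly, these pairs are $o(1)$-equilibria under $f_\infty$. By Helly's theorem and Lemma~\ref{lem:closure}, a subsequence converges pointwise to a monotone equilibrium $(B,S)$ under $f_\infty$.

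\begin{lemma}\label{lem:nontriv}
The equilibrium $(B,S)$ is nontrivial.
\end{lemma}

\begin{proof}
Otherwise $B_r\to0$ and $S_r\to1$ on $(0,1)$, by Lemma~\ref{lem:trivial}. Since $p_r<q_r$, we may assume, after reflecting and taking a subsequence, that $p_r<1/2$. Choose a type $v\in(0.6,0.7)$ that bids optimally for every $r$. Put $b_r=B_r(v)$ and $b_r'=B_r(0.9)$. Then $b_r>p_r$, so $y_r(b_r)>0$, and $B_r$ has no atoms in $[b_r,b_r']$.

Let this buyer raise his bid to $b_r'$. His old trades have probability $O(y_r(b_r))$, and each costs at most $b_r'=o(1)$ more. Every new trade has surplus at least $1/2$ for large $r$. A new trade occurs when one seller offers at most $b_r$, the other sellers have costs above $b_r'$, and the other buyers have values in $(0.7,0.9)$. This event has probability at least a positive constant times $y_r(b_r)$. The deviation is therefore profitable for large $r$, a contradiction.
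\end{proof}

From here on, $x,y,p,q$ refer to $(B,S)$, and $X=F(x)$, $Y=F(y)$. The cutoffs $x_r,y_r$ converge to $x,y$ locally uniformly on $(p,q)$. In particular, each compact subinterval of $(p,q)$ lies in $(p_r,q_r)$ for large $r$.

\begin{lemma}\label{lem:key}
For almost every $b\in(p,q)$,
\begin{align}
X'/X&\le Y'/Y&&\text{if }k>0,\label{eq:keyB}\\
Y'/(1-Y)&\le X'/(1-X)&&\text{if }k<1.\label{eq:keyS}
\end{align}
\end{lemma}

\begin{proof}
By reflection it suffices to prove \eqref{eq:keyB}. Fix $b$ at which both cutoffs are differentiable and $x'(b)>0$. The inequality is immediate where $x'(b)=0$.

\smallskip\noindent\textit{Choosing a type on a step.}
Let $\eta_r=1-a_r$. The normalization of $g_r$ shows that $\eta_r$ lies between two positive multiples of $r^{-2}$. Also
\begin{equation}\label{eq:g}
g_r=(1-\eta_r)\big(1+O(r^{-3})\big)\qquad\text{on }[0,1-1/r].
\end{equation}
Choose $i=i(r)\ge1$ with $\tau_i\to x(b)$, and let $I_r$ be the middle third of $[\tau_i,\tau_i+r^{-8}]$. For $t\in I_r$,
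\begin{equation}\label{eq:step}
g_r'(t)\ge a_rr^4,\qquad g_r'(1-t)=0 .
\end{equation}

For each small $\zeta>0$ we have $x(b-\zeta)<x(b)<x(b+\zeta)$. So for large $r$, the Lipschitz function $x_r$ passes through all of $I_r$ on $[b-\zeta,b+\zeta]$. We can therefore choose $b_r\to b$ at which $x_r$ and $y_r$ are differentiable, $x_r'(b_r)>0$, and $t_r=x_r(b_r)\in I_r$.

Let $\widehat\Lambda_r$ be the function $\Lambda$ at $b_r$ for the $r$th equilibrium. By Lemma~\ref{lem:reg}(iv), $(t_r-b_r)\widehat\Lambda_r(t_r)=k$. Since $t_r-b_r\to x(b)-b>0$, the slopes $x_r'(b_r)$ and $y_r'(b_r)$ are bounded. Pass to a subsequence along which
\[
(\log F(x_r))'(b_r)\to\rho_B,\qquad(\log F(y_r))'(b_r)\to\rho_S .
\]
The pair $(X\rho_B,Y\rho_S)$, substituted for $(X',Y')$, satisfies \eqref{eq:focB} at $b$.

\smallskip\noindent\textit{The second order condition gives $\rho_B\le\rho_S$.}
Define $\Lambda_r$ like $\widehat\Lambda_r$, with the same cutoffs and slopes but with the density $f_r$. Because $\|f_r\|_{C^1}=O(r^3)$, the quotient rule gives $\Lambda_r'-\widehat\Lambda_r'=O(r^{-2})$. By Lemma~\ref{lem:reg}(iv), $\Lambda_r'(t_r)$ is bounded below.

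For each state $\omega$, let $X_\omega,Y_\omega$ be the conditional distribution functions of bids and offers under $(B_r,S_r)$. At $b_r$, let $\theta_\omega$ be the corresponding value of $\theta$, and put
\[
P_\omega=P(X_\omega,Y_\omega),\qquad
A_\omega=J(\theta_\omega)\frac{Y_\omega'}{Y_\omega}+\big(m-J(\theta_\omega)\big)\frac{X_\omega'}{X_\omega}.
\]
By \eqref{eq:dW},
\[
\Lambda_r(v)=\frac{P_MA_M+r^{-1}g_r(v)P_HA_H+r^{-1}g_r(1-v)P_LA_L}{P_M+r^{-1}g_r(v)P_H+r^{-1}g_r(1-v)P_L}.
\]
All three $P_\omega$ tend to $P(X,Y)>0$. Using \eqref{eq:step},
\begin{equation}\label{eq:Lprime}
\Lambda_r'(t_r)=(1+o(1))\,r^{-1}g_r'(t_r)\,\big[A_H-\Lambda_r(t_r)\big].
\end{equation}

The cutoffs at $b_r$ stay away from $0$ and $1$. So \eqref{eq:g} shows that $A_L$ and $A_H$ differ from $A_M$ by $O(r^{-2})$, and hence $\Lambda_r(t_r)=A_M+O(r^{-3})$.

To compare $A_H$ with $A_M$ more closely, note that \eqref{eq:g} gives
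\[
X_H=(1-\eta_r)X_M+O(r^{-3}),\qquad X_H'/X_H=X_M'/X_M+O(r^{-3}),
\]
and likewise for $Y$. It follows that
\[
\log\theta_H-\log\theta_M=\eta_r\big[\kappa+o(1)\big],\qquad \kappa=\frac X{1-X}-\frac Y{1-Y}.
\]
Here $\kappa>0$ because $x(b)>y(b)$. Consequently,
\[
A_H-\Lambda_r(t_r)=\eta_r\big[\sigma^2\kappa\,(\rho_S-\rho_B)+o(1)\big].
\]
By \eqref{eq:step}, $r^{-1}g_r'(t_r)\eta_r\to\infty$. If $\rho_S<\rho_B$, then \eqref{eq:Lprime} would give $\Lambda_r'(t_r)\to-\infty$. Thus $\rho_B\le\rho_S$.

\smallskip\noindent\textit{Identifying the limiting slopes.}
It remains to show that $(X\rho_B,Y\rho_S)=(X',Y')$ at $b$. Both pairs satisfy \eqref{eq:focB}, the second by Lemma~\ref{lem:reg}(ii).

If $k=1$, the sellers are truthful, so $Y\rho_S=Y'$. Then \eqref{eq:focB} and $J<m$ give $X\rho_B=X'$.

Let $k<1$. From $\rho_B\le\rho_S$ and \eqref{eq:focB} we get $\rho_S>0$. So for large $r$, $b_r$ is in the support of $dy_r$ and maximizes $V_r(y_r(b_r),\cdot)$ over $(p_r,q_r)$. The limit of this seller's first order condition says that $(X\rho_B,Y\rho_S)$ satisfies \eqref{eq:focS}. The payoffs also converge, by the reflection of \eqref{eq:U}. Hence $b$ maximizes $V(y(b),\cdot)$ over $(p,q)$, and $(X',Y')$ satisfies \eqref{eq:focS} as well. Lemma~\ref{lem:iid} shows that the two pairs are equal.
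\end{proof}

We can now finish the proof of Proposition~\ref{prop:non}.

\medskip\noindent\textbf{The case $0<k<1$.}
By Lemma~\ref{lem:reg}(iii), $X$ and $Y$ are locally Lipschitz on $(p,q)$. By Lemma~\ref{lem:key}, $dX$ and $dY$ then have the same support. This support contains all of $(p,q)$. Otherwise there would be a maximal interval without bids or offers, whose right endpoint lies in $(p,q)$ and in the support of $dx$. A buyer's payoff strictly decreases on such an interval, contrary to Lemma~\ref{lem:reg}(ii).

Both \eqref{eq:focB} and \eqref{eq:focS} thus hold almost everywhere. Together with Lemma~\ref{lem:key} and $J\ge1$, they give
\begin{equation}\label{eq:rates}
\frac\lambda{x-b}\le\frac{Y'}Y\le\frac1{x-b},\qquad
\frac\lambda{b-y}\le\frac{X'}{1-X}\le\frac1{b-y}.
\end{equation}
Lemma~\ref{lem:key} also gives $X'\le Y'/Y$ and $Y'\le X'/(1-X)$. Therefore
\begin{equation}\label{eq:margins}
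\lambda(1-X)(x-b)\le b-y,\qquad \lambda Y(b-y)\le x-b .
\end{equation}
By continuity, \eqref{eq:margins} holds everywhere on $(p,q)$.

Suppose that $p\le\delta$. Choose $b_0<b_1$ in $[p,q)$ with $x(b_0)=\delta$ and $x(b_1)=1/2$. Then $b_0\le\delta$. On $(b_0,b_1)$, \eqref{eq:rates} gives $X'\ge\lambda/2$, while $X$ rises by at most $\delta/2$ by \eqref{eq:F}. Hence
\[
b_1\le\delta+\delta/\lambda\le\lambda/50 .
\]
The first inequality in \eqref{eq:margins} requires $\frac\lambda2(\frac12-b_1)\le b_1$, which is false. So $p>\delta$. By reflection, $q<1-\delta$.

Now choose $b_2,b_3\in(p,q)$ with $x(b_2)=1-\delta$ and $y(b_3)=\delta$. Integrating \eqref{eq:keyS} from $p$ to $b_2$ and using \eqref{eq:F},
\[
1-Y(b_2)\ge\frac{1-F(1-\delta)}{1-F(p)}\ge\frac{1-\delta}{1+\delta}.
\]
Thus $Y(b_2)\le2\delta$. Since $Y(b_3)=F(\delta)\ge1/3$, we have $b_2<b_3<1-\delta$. On $(b_2,b_3)$, \eqref{eq:rates} gives $Y'/Y\le1/(1-\delta-b)$. Hence
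\[
\frac13\le Y(b_3)\le\frac{2\delta}{1-\delta-b_3},
\]
so $b_3\ge1-7\delta$. The second inequality in \eqref{eq:margins} at $b_3$ now gives $\frac\lambda3(1-8\delta)\le7\delta$. This is false for $\delta=\lambda^2/100$.

\medskip\noindent\textbf{The cases $k=1$ and $k=0$.}
By reflection, take $k=1$. Then $p=0$ and $Y(b)=F(b)$. At almost every $b$ with $X'(b)>0$, \eqref{eq:focB} and \eqref{eq:keyB} give
\begin{equation}\label{eq:bb}
\frac{X'}X\le\frac1{m(x-b)}\le\frac{Y'}Y .
\end{equation}
On the part of $(0,\delta)$ where $x\ge1/2$, it follows that $X'/X\le2$. Hence
\[
1/3\le F(\delta)\le X(\delta)\le e^{2\delta}/2\le2/3 .
\]
On $(\delta,1-\delta)$ we have $Y'/Y\le3\delta<1/m$, so \eqref{eq:bb} forces $X'=0$ almost everywhere there. Thus $X(1-\delta)\le2/3$, and a set of buyer types of positive measure bids in $(1-\delta,q)$.

On $[\delta,1-\delta]$, both $X$ and $Y$ lie in $[1/3,2/3]$, so $P(X,Y)\ge3^{-(m+n)}=3\delta$. For any value $v$ and any $b\in(1-\delta,q)$, \eqref{eq:dU} and \eqref{eq:dW} give
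\[
\frac{U(v,b)-U(v,\delta)}{\varphi(v)}\le-3\delta(1-3m\delta)(1-2\delta)+\delta<0 .
\]
The first term bounds the change over $[\delta,1-\delta]$. The second bounds the change above $1-\delta$, where the value exceeds the bid by at most $\delta$. So no bid in $(1-\delta,q)$ is optimal, a contradiction. \qed

\end{document}
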